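\documentclass[onecolumn,aps,prl,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\begin{document}

\title{Noisy GHZ states and their twins split into $k$ parts at explicit thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Greenberger-Horne-Zeilinger (GHZ) state loses all its entanglement when it is equally mixed with its ``twin'', the state of opposite relative phase. Any other partner from the GHZ basis leaves some entanglement behind. We determine how much white noise makes such mixtures $k$-separable. For twin mixtures we find the threshold in closed form for every number $n$ of qubits and every $k$, together with an optimal witness and a matching decomposition. This includes the single noisy GHZ state, for which the threshold was known for $k=2$ and $k\geq(n+1)/2$, and for that state our formula holds in every local dimension. For arbitrary mixtures of qubit GHZ states we give an exact convex criterion. It shows that un-twin partners differ according to their Hamming distance. We obtain their complete phase diagram for four qubits, and their critical noise at fixed $k$ up to a relative error exponentially small in $n$.
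\end{abstract}

\maketitle

{\bf Introduction.}
Entanglement among many subsystems comes in degrees \cite{horodecki,guhnetoth}. A state of $n$ parties is \emph{$k$-separable} if it is a mixture of pure states, each of which is a product over some partition of the parties into $k$ blocks. The scale runs from biseparability, whose failure is genuine multipartite entanglement, to full separability. The partition may change from term to term, and this makes the intermediate levels hard to decide.

GHZ states are the standard test case. Carvacho \emph{et al.} \cite{carvacho} prepared all sixteen states of the four-qubit GHZ basis and showed that each has exactly one twin, with which it forms a fully separable equal mixture. They also charted noisy mixtures of two twins and one un-twin state. The criteria they used \cite{hmgh,gabriel} are only necessary for $k$-separability.

Exact results are incomplete even for one GHZ state in white noise. Full separability \cite{durcirac,pittenger} and biseparability \cite{guhneseevinck} are settled. Chen, Jiang and Xu \cite{cjx} solved the range $k\geq(n+1)/2$, and for smaller $k$ they tabulated sufficient conditions up to $n=12$. Recently Lyu \cite{lyu} expressed the thresholds for entanglement depth, which bounds the size of the blocks instead of their number, as a linear program. That work solves the program by computer, finds its exponential growth rate, and leaves states with several coherences open. For mixtures of several GHZ states, exact criteria exist at the two ends of the scale \cite{guhneseevinck,guhne,hankye,hahankye} and for a symmetric four-qubit family \cite{cjx4}. In general the criteria are partial \cite{burduli}.

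Here we solve the whole range $3\leq k\leq n$ by one formula, for a single noisy GHZ state and for any noisy twin mixture. We then add un-twin states and find the exact geometry of the family studied in Ref.~\cite{carvacho}. All proofs are in the Methods.

\vspace{0.2cm}

{\bf Mixtures of GHZ states.}
We identify a subset $S\subseteq[n]=\{1,\dots,n\}$ with the bit string equal to $1$ on $S$, and write $\bar S$ for its complement. A \emph{cut} is a pair $x=\{S,\bar S\}$, which we may name by either side. The trivial cut $\{\emptyset,[n]\}$ is called $0$. Each cut labels one pair of twins, the projectors $G_x^\pm$ onto $(\ket S\pm\ket{\bar S})/\sqrt2$. A mixture $\rho=\sum_x(p_x^+G_x^++p_x^-G_x^-)$ is fixed by its populations and coherences,
\begin{equation}\label{ac}
a_x=\rho_{S,S}+\rho_{\bar S,\bar S}=p_x^++p_x^-,\qquad
c_x=2\,\mathrm{Re}\,\rho_{S,\bar S}=p_x^+-p_x^- .
\end{equation}
Our main object is the mixture of two twin pairs with white noise,
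\begin{equation}\label{family}
\rho=\frac{\nu}{2}\,\mathbb I+\alpha G_0^++\beta G_0^-+\gamma G_T^++\delta G_T^-,\qquad
\nu=\frac{1-\alpha-\beta-\gamma-\delta}{2^{n-1}},
\end{equation}
with all five coefficients nonnegative. We call $t=|T|$, $1\leq t\leq n/2$, the \emph{distance} between the pairs. Local bit flips bring any two pairs into this form. Every cut other than $0$ and $T$ has $a_x=\nu$ and $c_x=0$, and is called a \emph{noise cut}. The family of Ref.~\cite{carvacho} is the case $n=4$, $\delta=0$.

\vspace{0.2cm}

{\bf Generation of $k$-separable mixtures.}
Take a partition into blocks $B_1,\dots,B_k$ and a string $S$. For $J\subseteq[k]$, let $S_J$ be obtained from $S$ by flipping the blocks $B_j$ with $j\in J$. The strings $S_J$ define $2^{k-1}$ cuts, which form a \emph{cell} $C$. Let $K_C$ be the convex hull of the vectors $z(\theta)$, $\theta\in\mathbb R^k$, that vanish outside $C$ and have the entries
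\begin{equation}
z_{S_J}(\theta)=\cos\Big(\sum_{j\in J}\theta_j-\sum_{j\notin J}\theta_j\Big).
\end{equation}
Another choice of $S$ within the cell only changes signs of the angles, so $K_C$ is well defined. Given weights $w_C\geq0$ on the cells of all $k$-block partitions, the \emph{load} of a cut is $L_x=\sum_{C\ni x}w_C$.

\medskip
\noindent\textit{Result 1 (all GHZ mixtures):} A mixture of GHZ basis states is $k$-separable if and only if there are $w_C\geq0$ and $z^C\in K_C$ with
\begin{equation}\label{general}
L_x\leq a_x\ \text{ for all }x,\qquad c=\sum_Cw_Cz^C .
\end{equation}
If at most two coherences are nonzero, as in Eq.~(\ref{family}), it is $k$-separable if and only if there are $w_C\geq 0$ with
\begin{equation}\label{lp}
|c_x|\leq L_x\leq a_x\quad\text{for all }x .
\end{equation}

\medskip
The proof works for any prescribed family of partitions. It therefore also covers the depth of GHZ states under general Pauli noise, the case raised in Ref.~\cite{lyu}. It joins the packing picture of that work with the phase description of full separability in Refs.~\cite{guhne,hankye,hahankye}.

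For a twin mixture, $\gamma=\delta=0$, only the cells through $0$ are needed. Each partition has one such cell, and it consists of the unions of its blocks. A \emph{packing} is a set of nonnegative weights on the $k$-block partitions that puts load at most $1$ on every nontrivial cut. Let $V_{n,k}$ be the largest total weight of a packing. Clearly $V_{n,2}=2^{n-1}-1$, and $V_{n,k}=0$ for $k>n$. By Eq.~(\ref{lp}), a twin mixture is $k$-separable if and only if
\begin{equation}\label{twin}
|\alpha-\beta|\leq\nu\,V_{n,k}.
\end{equation}
For a single GHZ state, the sufficient half of this reduction appears in Ref.~\cite{cjx}, and both halves appear for depth in Ref.~\cite{lyu}. The task is to evaluate $V_{n,k}$.

\vspace{0.2cm}

{\bf Results for twin states.}
For $3\leq k\leq n$ put
\begin{equation}\label{mdf}
m=\Big\lfloor\frac{n+1}{k}\Big\rfloor+1,\qquad d=mk-n,\qquad
f(s)=\min\Big\{1,\frac{(m-s)_+}{d}\Big\},
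\end{equation}
where $(y)_+=\max\{y,0\}$. Then $m\geq2$ and $2\leq d\leq k+1$.

\medskip
\noindent\textit{Result 2 (all $n$ and $k$):} For $3\leq k\leq n$, the constant in the threshold (\ref{twin}) is
\begin{equation}\label{V}
\boxed{\;V_{n,k}=\sum_{s=1}^{m-1}\min\Big\{1,\frac{m-s}{mk-n}\Big\}\binom ns\;}
\end{equation}
Every $k$-separable state, in any local dimension, satisfies
\begin{equation}\label{witness}
F_k(\rho)=|\rho_{\emptyset,[n]}|-\sum_{0<|S|<m}f(|S|)\sqrt{\rho_{S,S}\,\rho_{\bar S,\bar S}}\;\leq\;0 ,
\end{equation}
and $F_k$ detects every noisy twin mixture that is not $k$-separable. Moreover, let $\ket{\Gamma}=D^{-1/2}\sum_{l=0}^{D-1}\ket l^{\otimes n}$ with $D\geq2$. The state $p\ket\Gamma\!\bra\Gamma+(1-p)\mathbb I/D^n$, $0\le p\le 1$, is $k$-separable if and only if
\begin{equation}\label{qudit}
p\leq\frac{V_{n,k}}{V_{n,k}+D^{n-1}} .
\end{equation}

\medskip
The weights $f$ are taken from design theory. Colbourn, Fan and Horsley \cite{cfh} used them to count how many partitions of a set can have pairwise distinct blocks, and our choice of block sizes is modelled on theirs. Separability constrains every \emph{union} of blocks as well, that is, $2^{k-1}-1$ cuts per partition. The core of our proof is that these additional constraints can all be met without losing weight.

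\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$n$&6&7&8&9&10&11&12\\
\hline
$k=3$&9&35/2&34&61&115&869/4&1169/3\\
$k=4$&3&7&11&18&65/2&308/5&97\\
$k=5$&3/2&7/3&4&9&13&77/4&30\\
$k=6$&1&7/5&2&3&5&11&15\\
\hline
\end{tabular}
\caption{Values of $V_{n,k}$ from Eq.~(\ref{V}).}\label{values}
\end{table}

For $k\geq(n+1)/2$, Eq.~(\ref{V}) reduces to the known value $n/(2k-n)$ \cite{cjx}. For $k\leq n/2$, Table~I in the arXiv version of Ref.~\cite{cjx} lists sixteen lower bounds, called $\tau$ there. Fourteen agree with Table~\ref{values} and are now proved optimal. The other two, $22$ for $(n,k)=(11,5)$ and $100$ for $(12,4)$, are too large. The mixtures listed for them put total weight $22$ on $11$ single qubits and $232$ on $220$ triples, respectively.

At fixed $k$, Eq.~(\ref{V}) gives $\log_2V_{n,k}=nH(1/k)+O(\log n)$, where $H$ is the binary entropy. The same exponent occurs for depth \cite{lyu}. The critical GHZ weight is thus exponentially small for every $k\geq3$. By contrast, a qubit witness that weights all cuts equally needs a GHZ weight tending to $2^{1-k}$.

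\vspace{0.2cm}

{\bf Entanglement properties of un-twin mixtures.}
We now allow all four weights in Eq.~(\ref{family}). The two ends of the scale do not depend on the distance. The state is biseparable exactly when $\max\{\alpha,\beta,\gamma,\delta\}+\nu/2\leq1/2$ \cite{guhneseevinck}. For $k=n\geq3$ there is only one cell, so by Eq.~(\ref{lp}) the state is fully separable exactly when $|\alpha-\beta|\leq\nu$ and $|\gamma-\delta|\leq\nu$. For four qubits it remains to treat $k=3$.

\medskip
\noindent\textit{Result 3 (four qubits):} The fourteen un-twin partners of a GHZ state fall into two groups.

\smallskip
\noindent\textit{Near partners ($t=1$, eight states):} The state (\ref{family}) is triseparable if and only if
\begin{equation}\label{near}
|\alpha-\beta|\leq2\nu+\min\Big\{\nu,\frac{\gamma+\delta}{2}\Big\}
\quad\text{and}\quad
|\gamma-\delta|\leq2\nu+\min\Big\{\nu,\frac{\alpha+\beta}{2}\Big\}.
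\end{equation}
\noindent\textit{Far partners ($t=2$, six states):} It is triseparable if and only if
\begin{equation}\label{far}
|\alpha-\beta|\leq2\nu\quad\text{and}\quad|\gamma-\delta|\leq2\nu .
\end{equation}

\medskip
Reference~\cite{carvacho} displays a near partner and reports a single geometry for all un-twin states. The exact regions differ. For example, the equal mixture $\alpha=\gamma=p/2$, $\beta=\delta=0$ is triseparable up to $p=3/7$ for a near partner, but only up to $p=1/3$ for a far one. With more qubits the gap becomes exponential.

\medskip
\noindent\textit{Result 4 (any distance):} Let $3\leq k\leq n$, $V=V_{n,k}$ and $V'=V_{n-t,k-1}$.

\smallskip
\noindent(a) If the state (\ref{family}) is $k$-separable, then
\begin{equation}\label{untwin}
|\alpha-\beta|\leq\nu V+\min\{\gamma+\delta,\nu V'\}
\quad\text{and}\quad
|\gamma-\delta|\leq\nu V+\min\{\alpha+\beta,\nu V'\}.
\end{equation}
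(b) For each $k$ there are $\kappa>0$ and $n_0$ such that the following holds for all $n\geq n_0$, all $t$ and all weights. If Eq.~(\ref{untwin}) is satisfied with $(1-e^{-\kappa n})\nu$ in place of $\nu$, then the state is $k$-separable.

\smallskip
\noindent(c) For $t=1$ and every $n\geq k$, the equal mixture $\alpha=\gamma$, $\beta=\delta=0$ is $k$-separable if and only if $\alpha\leq\nu V_{n-1,k-1}$.

\medskip
Without noise, part (a) allows triseparability only if $\alpha=\beta$ and $\gamma=\delta$. This recovers the distinction between twin and un-twin states. With noise, an equal un-twin mixture becomes $k$-separable at
\begin{equation}
\alpha/\nu=\big(1-O(e^{-\kappa n})\big)\,\big(V_{n,k}+V_{n-t,k-1}\big).
\end{equation}
The two terms exchange dominance at the relative distance
\begin{equation}
\frac tn=1-\frac{H(1/k)}{H(1/(k-1))},
\end{equation}
which is about $0.082$ for $k=3$. Above it, each of the two states needs asymptotically the same noise as it would alone. Below it, exponentially less noise suffices, because a partition that has $T$ as a block generates both coherences at once.

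\vspace{0.2cm}

{\bf Discussion and Outlook.}
Equation~(\ref{V}) completes the $k$-separability classification of the GHZ state in white noise, in every local dimension, and of all noisy qubit twin mixtures. The optimal witness (\ref{witness}) needs only the GHZ coherence and the populations in the computational basis. These are the quantities that enter the criteria of Ref.~\cite{carvacho}. The predicted difference between near and far partners involves only states already prepared there.

Two questions remain. For general un-twin mixtures with $n>4$, our exact answer is the linear program (\ref{lp}), and the closed form (\ref{untwin}) is sharp only asymptotically. For three or more coherences, the criterion (\ref{general}) is exact, but we do not provide an efficient way to evaluate it.

\section{Methods}

\textbf{Proof of Result 1}:
Let $\psi=\bigotimes_j\psi_j$ be a product over $B_1,\dots,B_k$, and define $a_x,c_x$ by the matrix elements in Eq.~(\ref{ac}). Every cut lies in exactly one cell of this partition. For the cell $C$ of a string $S$, write $\psi_j(S\cap B_j)\,\psi_j(B_j\setminus S)^*=r_je^{-i\theta_j}$ with $r_j\geq0$. Then
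\[
\psi(S_J)\,\psi(\overline{S_J})^*=\Big(\prod_jr_j\Big)\exp\Big(i\sum_{j\in J}\theta_j-i\sum_{j\notin J}\theta_j\Big).
\]
With $w_C=2\prod_jr_j$ we get $c_x=w_Cz_x(\theta)$ for $x\in C$, and $a_x\geq w_C$ by the arithmetic-geometric mean inequality. So Eq.~(\ref{general}) holds for $\psi$. It is preserved under mixing, because each $K_C$ is convex.

Conversely, the product vector $\bigotimes_j(\ket{S\cap B_j}+e^{i\theta_j}\ket{B_j\setminus S})$ has $a_x=2$ and $c_x=2z_x(\theta)$ on $C$, and both vanish elsewhere. Average its projector over the group of local unitaries generated by $X^{\otimes n}$ and the $Z_iZ_j$. This makes it diagonal in the GHZ basis without changing $a$ or $c$. Given Eq.~(\ref{general}), a positive combination of such operators has populations $L_x$ and coherences $c_x$. What remains of $\rho$ is nonnegative and diagonal in the computational basis, hence fully separable.

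Equation~(\ref{general}) implies Eq.~(\ref{lp}), since $|z_x^C|\leq1$. For the converse we show that $K_C$ contains every vector with entries in $[-1,1]$ that is supported on two cuts of $C$. Represent these cuts by $S$ and $S_J$. Choose $\varphi=\sum_{j\in J}\theta_j$ and $\chi=\sum_{j\notin J}\theta_j$ so that $\cos(\varphi+\chi)$ and $\cos(\varphi-\chi)$ take prescribed values $\pm1$. Average $z(\theta)$ uniformly over all angles with these two sums.

For any other cut $S_{J'}$ of $C$, the set $J'$ separates two indices that lie both inside or both outside $J$. Shifting their angles by $\pi/2$ and $-\pi/2$ preserves the distribution and reverses the sign of $z_{S_{J'}}$. That entry therefore averages to zero. We obtain the four corners of the square $[-1,1]^2$, and convexity gives the rest. Now take $z_x^C=c_x/L_x$ for $x\in C$, with $0/0=0$. \hfill$\square$

\medskip
\textbf{The witness and the upper bound on $V_{n,k}$}:
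Let $V$ denote the right-hand side of Eq.~(\ref{V}). Every partition into $k$ blocks obeys
\begin{equation}\label{cover}
\sum_jf(|B_j|)\geq1 .
\end{equation}
Indeed, either one term equals $1$, or the sum is at least $\sum_j(m-|B_j|)/d=1$. In a packing, each set occurs as a block with total weight at most $1$. Summing Eq.~(\ref{cover}) over the packing gives $V_{n,k}\leq\sum_{S\neq\emptyset}f(|S|)=V$.

A product vector satisfies $|\psi(\emptyset)\psi([n])|=|\psi(B_j)\psi(\bar B_j)|$ for each of its blocks. Together with Eq.~(\ref{cover}), this gives $F_k\leq0$ for pure $k$-separable states. As in Refs.~\cite{guhneseevinck,hmgh,lyu}, the bound extends to mixtures because $F_k$ is convex.

\medskip
\textbf{An optimal packing}:
A \emph{shape} $\lambda$ is a list of $k$ block sizes with sum $n$, in which exponents denote repetitions. We give each shape a weight $w_\lambda$ and spread it uniformly over the partitions of that shape. Let $N_s(\lambda)$ count the sets $J\subseteq[k]$ with $\sum_{j\in J}\lambda_j=s$. By symmetry, a cut with a side of size $s$ has load $\ell_s/\binom ns$, where $\ell_s=\sum_\lambda w_\lambda N_s(\lambda)$. We must reach total weight $V$ subject to
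\begin{equation}\label{need}
\ell_s\leq\binom ns,\qquad1\leq s\leq n/2 .
\end{equation}

\textit{Step 1: the case $m=2$.} This case is contained in Ref.~\cite{cjx}, and we include a short proof. Here $d\leq k$ and $V=n/d$. Put all the weight on $(1^d,2^{k-d})$. We show $N_s\leq\frac dn\binom ns$ for $0<s<n$ by induction on the number of pairs, at fixed $d$. By complementation it suffices to treat $s\leq n/2$.

There is equality if there are no pairs, or if $s=1$. For $s=2$ the claim reads $\binom d2+\frac{n-d}2\leq\frac{d(n-1)}2$, that is, $(d-1)(n-d)\geq0$. For $s\geq3$, removing one pair gives
\[
N_s\leq\frac d{n-2}\left[\binom{n-2}s+\binom{n-2}{s-2}\right]
=\frac d{n-2}\binom ns\left[1-\frac{2s(n-s)}{n(n-1)}\right]\leq\frac dn\binom ns .
\]

\textit{Step 2: the shapes for $m\geq3$.} Put $b_i=\binom n{m-i}$ for $0\leq i<m$, and $b_i=0$ for $i\geq m$. For $i\leq m-2$ we have $b_i/b_{i+1}=(n-m+i+1)/(m-i)$. Since $n+1\geq k(m-1)$, it follows that
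\begin{equation}\label{ratios}
\frac{b_0}{b_1}=k-1-\frac{d-1}m,\qquad
b_{i+1}\leq\frac{b_i}{k-1},\qquad
\sum_{j>i}b_j\leq\frac{b_i}{k-2}\qquad(i\geq1).
\end{equation}
Define
\begin{align*}
A_i&=\big(m-i,\ (m-1)^{d-i},\ m^{k-1-d+i}\big)&&\text{for }i\leq d,\\
A_i&=\big(m-i,\ m^{k-2},\ m+i-d\big)&&\text{for }i>d,\\
A_*&=\big((m-2)^2,\ (m-1)^{k-3},\ m\big)&&\text{if }d=k+1 .
\end{align*}
First give $A_i$ the weight $b_i$ for $2\leq i<m$. This uses blocks of size $m-1$ with total weight $E=\sum_{i\geq2}(d-i)_+b_i$. We correct that total to $b_1$ as follows.
\begin{itemize}
\item If $d\leq k$, then $E\leq(k-2)\sum_{i\geq2}b_i\leq b_1$. Add the shape $A_1$ with weight $(b_1-E)/d$.
\item If $d=k+1$, then $b_1=(k-1)b_2$, so $E-b_1=\sum_{i\geq3}(d-i)_+b_i$ lies in $[0,b_2]$. Add $A_*$ with weight $w_*=(E-b_1)/d$, and lower the weight of $A_2$ to $b_2-2w_*\geq0$. The total for size $m-2$ is unchanged. The total for size $m-1$ changes by $[k-3-2(k-1)]w_*=b_1-E$. Note that $w_*=0$ unless $m\geq4$.
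\end{itemize}
Blocks of each size $s<m$ now have total weight exactly $\binom ns$. Every shape used satisfies Eq.~(\ref{cover}) with equality. Hence $\sum_\lambda w_\lambda=\sum_{s\geq1}f(s)\binom ns=V$.

In every shape of positive weight,
\begin{equation}\label{unions}
\text{any $j\geq2$ blocks contain at least $m+(j-2)(m-1)$ qubits.}
\end{equation}
For $A_i$ this holds because all blocks but the first have size at least $m-1$. For $A_*$ it follows from $m\geq4$. Nonempty unions of size $s<m$ are therefore single blocks, and Eq.~(\ref{need}) holds with equality for $s<m$.

A union of size $m$ is a single block, a pair of sizes $(1,m-1)$ in $A_{m-1}$, or the pair $(2,2)$ in $A_*$ when $m=4$. Consequently
\begin{equation}\label{Nm}
N_m(A_1)=k-d,\qquad N_m(\lambda)\leq k-1\ \text{ for all other shapes used.}
\end{equation}
It remains to verify Eq.~(\ref{need}) for $m\leq s\leq n/2$.

\textit{Step 3: $k=3$.} For $s=m$ we use Eqs.~(\ref{ratios}) and (\ref{Nm}).
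\begin{itemize}
\item Let $d=2$. Then $N_m(A_2)=2$, and $N_m=1$ for the other shapes. Since $b_1=\frac m{2m-1}b_0$ and $b_2=\frac{m-1}{2m}b_1$, we get $\ell_m\leq b_1/2+3b_2=\frac{4m-3}{4m-2}b_0$.
\item Let $d=3$. Then $N_m(A_1)=0$. For $m=3$ we have $\ell_3=12\leq20$. For $m\geq4$ we have $N_m(A_2)=1$, so $\ell_m\leq b_2+2\sum_{i\geq3}b_i\leq3b_2\leq\frac32b_1\leq b_0$.
\item Let $d=4$. Then $m\leq n/2$ forces $m\geq4$. Here $N_m(A_2)=0$ and $w_*=b_3/4$, so $\ell_m\leq2(b_3/4+2b_3)\leq\frac98b_1\leq b_0$.
\end{itemize}
For $m<s\leq n/2$, a union of size $s$ is a block or the complement of a block. It therefore needs a block of size $s$ or $n-s$, and both exceed $m$. Each size above $m$ occurs at most once in our list of shapes, in some $A_i$ with $i\geq3$. Thus $\ell_s\leq2b_3\leq b_1\leq\binom ns$.

\textit{Step 4: $k\geq4$ and $s=m$.} The shape $A_1$ has weight at most $b_1/d$. The other shapes together have weight at most $\sum_{i\geq2}b_i\leq b_1/(k-2)$. Hence
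\[
\frac{\ell_m}{b_1}\leq\Big(\frac kd-1\Big)_++\frac32\leq k-1-\frac{d-1}3\leq\frac{b_0}{b_1}.
\]
By convexity in $d$, the middle inequality need only be checked at $d=2$ and $d=k+1$. There it reads $k\geq11/3$ and $k\geq15/4$.

\textit{Step 5: $k\geq4$ and $m<s\leq n/2$.} The sets $J$ counted by $N_s(\lambda)$ form an antichain, so they obey the LYM inequality $\sum_J\binom k{|J|}^{-1}\leq1$ \cite{lubell}. By Eq.~(\ref{unions}) and $s>m\geq 3$, each has $|J|\leq s-m+1$. With $h=\min\{s-m+1,\lfloor k/2\rfloor\}\geq2$ we get
\[
\ell_s\leq\binom khV,\qquad\binom ns\geq\binom n{m+h-1}.
\]
Let $R_j=\binom n{m+j-1}/\binom kj$. We need $V\leq R_h$. The inequality $R_{j+1}\geq R_j$ is equivalent to $(n+1)(j+1)\geq(k+1)(m+j)$. Since $n+1\geq k(m-1)$, it follows from
\[
\frac k{k+1}\geq\frac1{j+1}+\frac1{m-1}.
\]
This holds for $2\leq j<h$, because then $k\geq6$ and the right-hand side is at most $5/6$. So it suffices to prove $V\leq R_2$, that is,
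\begin{equation}\label{last}
\binom k2V\leq\binom n{m+1}=Q\,b_1,\qquad
Q=\Big(k-1-\frac{d-1}m\Big)\Big(k-1-\frac{k-1+d}{m+1}\Big).
\end{equation}
At fixed $k$ and $d$, the factor $Q$ increases with $m$. From Eq.~(\ref{ratios}),
\begin{equation}\label{Vbound}
V\leq\frac1d\sum_{i\geq1}i\,b_i\leq\frac{b_1}d\Big(\frac{k-1}{k-2}\Big)^2 .
\end{equation}

For $k\geq5$ it is therefore enough that $dQ\geq\frac89k(k-1)$ at $m=3$. There $dQ=d(3k-2-d)(3k-3-d)/12$, which is log-concave in $d$. Its minimum on $[2,k+1]$ is thus one of the endpoint values $(3k-4)(3k-5)/6$ and $(k+1)(2k-3)(k-2)/6$. For $k\geq5$ the first is the smaller. The required inequality becomes $11k^2-65k+60\geq0$, which holds for $k\geq5$.

For $k=4$ and $n\geq15$ we have $m\geq5$, so $Q\geq(16-d)(15-d)/30$. If $d=3,4,5$, then $dQ>27/2$, and Eq.~(\ref{Vbound}) gives Eq.~(\ref{last}). If $d=2$, then $Q>6$ and $V=b_1/2+\sum_{i\geq2}b_i\leq b_1$. For $k=4$ and $n\leq14$, the range $m<s\leq n/2$ is nonempty only if $n\geq8$, and Eq.~(\ref{last}) is checked directly:
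\[
\begin{array}{c|ccccccc}
n&8&9&10&11&12&13&14\\\hline
6V&66&108&195&369.6&582&962&1722\\
\binom n{m+1}&70&126&210&462&792&1287&2002
\end{array}
\]
This proves Eq.~(\ref{need}) in all cases, and hence $V_{n,k}=V$.

\medskip
\textbf{End of the proof of Result 2}:
On a noisy twin mixture, $2F_k=|\alpha-\beta|-\nu V$. So $F_k$ is positive exactly when Eq.~(\ref{twin}) fails.

In dimension $D$, the noisy GHZ state has $F_k=p/D-V(1-p)/D^n$, so Eq.~(\ref{qudit}) is necessary. For sufficiency we use phase averaging, as is done for full separability \cite{durcirac,pittenger}. Given a partition, average the projector of $\bigotimes_j\sum_le^{i\theta_{jl}}\ket l^{\otimes B_j}$ over all phases with $\sum_j\theta_{jl}=0$ for each $l$. Consider the entry between the block labels $(l_j)$ and $(l'_j)$. It survives exactly when, for each $l$, the difference of the indicators of $l_j=l$ and $l'_j=l$ does not depend on $j$. This means that the two labellings coincide or are both constant.

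The average is thus $D\ket\Gamma\!\bra\Gamma+\sum_y\ket y\!\bra y$, where $y$ runs over the nonconstant strings that are constant on each block. Sum these operators over the optimal packing. A string $y$ appears only if $\{i:y_i=y_1\}$ is a union of blocks, so it receives weight at most $1$. Adding a nonnegative diagonal operator shows that $DV\ket\Gamma\!\bra\Gamma+\mathbb I$ is $k$-separable. After normalization this is the state at equality in Eq.~(\ref{qudit}). Smaller $p$ follows by adding noise. \hfill$\square$

\medskip
\textbf{Proof of Result 3}:
Four qubits have four odd cuts, each of which splits off one qubit, and four even cuts, including $0$. Every three-block partition contains a single-qubit block. Every cell therefore consists of two odd and two even cuts. We apply Eq.~(\ref{lp}). Flipping the qubits of $T$ exchanges the two pairs. So it suffices to prove necessity for $c_0$, and sufficiency when $|c_0|\geq|c_T|$.

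Let $t=2$. All four odd cuts are noise cuts, so $2\sum_Cw_C\leq4\nu$, which gives $|c_0|\leq2\nu$. Conversely, use the cells through $0$. Spread the weight $|c_T|$ evenly over the two partitions whose two-qubit block is $T$ or $\bar T$. Spread $|c_0|-|c_T|$ evenly over the other four. Then $L_0=|c_0|$ and $L_T=|c_T|$, and every noise cut has load at most $|c_0|/2\leq\nu$.

Let $t=1$. Let $u$ be the weight of the cells containing both $0$ and $T$, and $v$ the weight of those containing $0$ but not $T$. These cells contain one and two of the three odd noise cuts, respectively, so $u+2v\leq3\nu$. Also $u\leq a_T=\gamma+\delta+\nu$. Hence
\[
|c_0|\leq u+v\leq\min\{3\nu,\,(3\nu+a_T)/2\},
\]
which is the first inequality of Eq.~(\ref{near}).

Conversely, again use the cells through $0$. Spread $u=\min\{|c_0|,a_T\}$ evenly over the three partitions that have $T$ as a block, and $v=|c_0|-u$ over the other three. Then $L_0=|c_0|$ and $|c_T|\leq L_T=u\leq a_T$. The even noise cuts have load $(u+v)/3$. The odd ones have load $(u+2v)/3=\max\{|c_0|,2|c_0|-a_T\}/3\leq\nu$. \hfill$\square$

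\medskip
\textbf{Proof of Result 4}:
\textit{(a)} Since $m-1<n/2$, each cut occurs at most once in Eq.~(\ref{witness}). As $f\leq1$, the witness gives $|c_0|\leq\nu V+\gamma+\delta$.

Next take weights that satisfy Eq.~(\ref{lp}), and split the cells through $0$ into two classes. If $T$ is not a block of the partition, every block of size below $m$ defines a noise cut. By Eq.~(\ref{cover}), these cells have total weight at most $\nu V$. If $T$ is a block, the other $k-1$ blocks partition $\bar T$. Every nonempty proper subset of $\bar T$ defines a noise cut, so these cells have total weight at most $\nu V'$. Thus $|c_0|\leq\nu V+\nu V'$. The bounds on $c_T$ follow by exchanging the pairs.

\textit{(b)} Fix $k$ and let $n$ be large. All constants below depend only on $k$. Put $U=\bar T$, so that $|U|\geq n/2$, and $\eta=1/(3k^2)$. We have $\log_2V=nH(1/k)+O(\log n)$ and $\log_2V'=|U|H(1/(k-1))+O(\log n)$. Choose $\tau>0$ with $(1-\tau)H(1/(k-1))>H(1/k)$. Then $V/V'$ is exponentially small whenever $t<\tau n$.

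Take permutation-symmetric optimal packings $w$ of $[n]$ with $k$ blocks and $w'$ of $U$ with $k-1$ blocks. After discarding an exponentially small fraction of each, we may assume the following.
\begin{itemize}
\item[(i)] For every union $S$ of $j$ blocks of a partition in $w$, the ratio $|S\cap Y|/|Y|$ is within $\eta$ of $j/k$. This holds for $Y=U$, and also for $Y=T$ if $t\geq\tau n$.
\item[(ii)] For every union $S$ of $j$ blocks of a partition in $w'$, the ratio $|S|/|U|$ is within $\eta$ of $j/(k-1)$.
\end{itemize}
To see this, put $\eta'=\eta/(2k^2)$. The partitions in $w$ with a block smaller than $(1/k-\eta')n$ have total weight at most the number of such sets. That number is at most $2^{nH(1/k-\eta')}$, an exponentially small fraction of $V$. In the remaining partitions, every block $B$ has $|B|/n$ within $k\eta'$ of $1/k$. The same argument applied to $w'$ gives (ii). By symmetry, a block of given size is a uniformly random set. Hoeffding's bound for sampling without replacement \cite{hoeffding} says that $|B\cap Y|/|Y|$ differs from $|B|/n$ by more than $\eta'$ with probability at most $2e^{-2\eta'^2|Y|}$. Discarding these cases too gives (i).

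Let $\varepsilon$ be an exponentially small bound on the discarded fractions, and also on $V/V'$ when $t<\tau n$. We form three weighted families of cells:
\begin{itemize}
\item $\mathcal C_0$, the cells through $0$ of the partitions in $w$;
\item $\mathcal C_T$, the same cells with the qubits of $T$ flipped;
\item $\mathcal C'$, the cells through $0$ of the partitions in $w'$ with $T$ added as a block.
\end{itemize}
Each family alone puts load at most $1$ on every noise cut. The cells of $\mathcal C'$ contain both $0$ and $T$. By (i), those of $\mathcal C_0$ avoid $T$, and so those of $\mathcal C_T$ avoid $0$.

On a noise cut $S$ of $\mathcal C_0$ or $\mathcal C_T$, the ratio $|S\cap U|/|U|$ is within $\eta$ of some $j/k$ with $0<j<k$. On a noise cut of $\mathcal C'$ it is within $\eta$ of some $j'/(k-1)$. These fractions differ by at least $1/(k(k-1))>2\eta$. So $\mathcal C'$ shares no noise cut with the other two families.

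Suppose that $t\geq\tau n$ and that $\mathcal C_0$ and $\mathcal C_T$ share a cut $S$. Then $S$ is a union of $j$ blocks of one partition in $w$, and $S\triangle T$ is a union of $j'$ blocks of another. Property (i) gives $j=j'$ on $U$ and $j+j'=k$ on $T$. Hence $k\geq4$, and both sets have size within $\eta n$ of $n/2$. A set of such a size $s$ has load at most $2^kV/\binom ns$ under $w$. This is exponentially small, since $1/2-\eta>1/k$. So for $t\geq\tau n$ all three families together put load at most $1$ on each noise cut.

We may therefore rescale $\mathcal C'$, $\mathcal C_0$ and $\mathcal C_T$ to any total weights
\[
u\leq(1-\varepsilon)\nu V',\qquad v_0,\,v_T\leq(1-\varepsilon)\nu V,
\]
and keep all noise loads at most $\nu$, provided that $v_T=0$ when $t<\tau n$.

Assume Eq.~(\ref{untwin}) with $(1-2\varepsilon)\nu$ in place of $\nu$, and without loss of generality $|c_0|\geq|c_T|$. Choose
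\[
u=\min\{|c_0|,\ \gamma+\delta,\ (1-\varepsilon)\nu V'\},\qquad v_0=|c_0|-u,\qquad v_T=(|c_T|-u)_+ .
\]
The assumption gives $v_T\leq v_0\leq(1-2\varepsilon)\nu V$. If $t<\tau n$, it also gives $|c_0|\leq(1-2\varepsilon)(1+\varepsilon)\nu V'\leq(1-\varepsilon)\nu V'$. In that case $u\geq|c_T|$ and $v_T=0$, as required. Finally, $L_0=|c_0|$, and $L_T=\max\{u,|c_T|\}$ lies between $|c_T|$ and $\gamma+\delta$. So Eq.~(\ref{lp}) holds. Choosing $\kappa$ with $2\varepsilon\leq e^{-\kappa n}$ proves (b).

\textit{(c)} For sufficiency, use the family $\mathcal C'$ alone, with nothing discarded and with total weight $\alpha\leq\nu V_{n-1,k-1}$. For necessity, measure $X$ on the single qubit of $T$, discard it, and apply $Z$ to another qubit if the outcome is $-1$. This maps $k$-separable states to $(k-1)$-separable states. It maps our state to a single $(n-1)$-qubit GHZ state of weight $2\alpha$ with noise parameter $2\nu$. Equation~(\ref{twin}) then gives $\alpha\leq\nu V_{n-1,k-1}$. \hfill$\square$

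\end{document}
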